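# A Schwartz–Zippel theorem for Newton polytopes and the rate–distance tradeoff of toric codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $P\subset\mathbb R^n$ be a lattice polytope whose monomials have degree at most $d$, and let $L(P)$ be its Minkowski length. We prove that the toric code of $P$ over $\mathbb F_q$ has relative distance $1-L(P)/q+O_n((d/q)^{3/2})$. This holds in every dimension and characteristic. It remains meaningful when $d$ is a small constant multiple of $q$, where the codes can have positive rate. As a consequence, the best toric codes of relative distance $1-\varepsilon$ have rate asymptotic to $\gamma_n\varepsilon^n$, where $\gamma_2=2/3$ and $\gamma_n=2^{-\Theta(n)}$. The corresponding constant for Reed–Muller codes is $1/n!$.

## 1. Introduction

Let $q$ be a power of a prime $p$. For a nonzero $f\in\mathbb F_q[x_1,\dots,x_n]$, let $P_f$ be its Newton polytope and $Z(f)$ its number of zeros in $(\mathbb F_q^*)^n$. For a lattice polytope $P$, put
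$$\zeta(f)=\frac{Z(f)}{(q-1)^n},\qquad \zeta_q(P)=\max_{P_f\subseteq P}\zeta(f).$$
If $P\subseteq[0,q-2]^n$, evaluating these polynomials on $(\mathbb F_q^*)^n$ gives Hansen's *toric code* [Ha]. Its rate is $|P\cap\mathbb Z^n|/(q-1)^n$ and its relative distance is $1-\zeta_q(P)$. The basic problem is to find $\zeta_q(P)$ from the geometry of $P$; see [MSS, Problem 1.3].

The *Minkowski length* $L(P)$ is the largest $L$ such that $P$ contains a sum $m+[0,v_1]+\dots+[0,v_L]$ with $m\in\mathbb Z^n$ and $v_i\in\mathbb Z^n\setminus\{0\}$. Requiring all the $v_i$ to be equal gives the *lattice diameter* $\ell(P)$.

### Previous results

Following Little and Schenck [LS], Soprunov and Soprunova [SS1] proved that for a polygon of area $A$ and Minkowski length $L$,
$$Z(f)\le L(q-1)+2\sqrt q-1.\tag{1}$$
They require $q\ge\max\big(23,(c+\sqrt{c^2+5/2})^2\big)$, where $c=A/2-L+9/4$. For dilates of a fixed polygon, this threshold has order $L^4$.

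For $n=3$, Meyer, Soprunov and Soprunova [MSS], using work of Whitney, proved
$$Z(f)\le L(q-1)^2+2(q-1)(2\sqrt q-1)$$
for $p>41$ and $q$ large in terms of $P$. In any dimension, the Lang–Weil estimate gives $\zeta_q(P)=L(P)/q+O_P(q^{-3/2})$.

These results concern codes whose rate tends to zero. At positive rate, exact formulas are known for special shapes such as boxes and dilated standard simplices. The general tools there, such as the Schwartz–Zippel and footprint bounds [GH], can miss the leading term by a constant factor.

### New results

Let $\Delta=\operatorname{conv}(0,e_1,\dots,e_n)$. Implied constants depend only on $n$ unless stated otherwise.

**Theorem 1.** *For every $q$, every $d\ge1$ and every lattice polytope $P\subseteq d\Delta$,*
$$\zeta_q(P)=\frac{L(P)}q+O\big((d/q)^{3/2}\big).$$
*There is a constant $C_n$ such that the error is $O(dq^{-3/2}+d^2q^{-2})$ if $q$ is prime, or $p\ge C_nd$, or $q\ge C_nd^2$.*

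The main step is a bound for irreducible hypersurfaces. It reaches far beyond $d\approx\sqrt q$, where Weil's bound becomes trivial.

**Theorem 2.** *If $f$ is irreducible over $\mathbb F_q$ of degree $d$, then*
$$\zeta(f)\le \frac{\ell(P_f)}q+O\big((d/q)^{3/2}\big).$$
*The error improves as in Theorem 1, under the same conditions.*

For a convex body $K\subset\mathbb R^n$, let $\lambda(K)$ be the supremum of $\sum\alpha_i$ over all zonotopes $y+\sum\alpha_i[0,v_i]\subseteq K$ with $y\in\mathbb R^n$, $\alpha_i\ge0$ and $v_i\in\mathbb Z^n\setminus\{0\}$. This extends the rational Minkowski length of [SS2]. Put
$$\gamma_n=\sup_K\frac{\operatorname{vol}K}{\lambda(K)^n}.$$
Let $R_{n,q}(\varepsilon)$ be the largest rate of an $n$-variable toric code over $\mathbb F_q$ with relative distance at least $1-\varepsilon$.

**Theorem 3.** *Let $n\ge2$ and let $\varepsilon>0$ be small in terms of $n$. As $q\to\infty$, both the lower and upper limits of $R_{n,q}(\varepsilon)$ are $(\gamma_n+O(\sqrt\varepsilon))\varepsilon^n$. Moreover*
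$$2\binom{2n}n^{-1}\le\gamma_n\le2^n\binom{2n}n^{-1},\qquad \gamma_2=\frac23,\qquad \frac{18}{49}\le\gamma_3\le\frac25 .$$

Reed–Muller codes ($P=d\Delta$) have rate $(1/n!+O(\varepsilon))\varepsilon^n$. So do hyperbolic codes, which optimize the footprint bound [GH]. Suitable toric codes therefore beat both by a factor superexponential in $n$. They come from dense lattice packings of simplices.

We also find the correct order of the threshold in (1). An *exceptional triangle* is one lattice-equivalent to $T_0=\operatorname{conv}(e_1,e_2,-e_1-e_2)$. A *maximal decomposition* in $P$ is a Minkowski sum of $L(P)$ lattice polytopes of positive dimension that lies in $P$.

**Theorem 4.** *There is an absolute constant $C$ with the following property. Let $P$ be a lattice polygon of Minkowski length $L$, and suppose $p\ge CL$ or $q\ge CL^2$. Then (1) holds whenever $P_f\subseteq P$. If no maximal decomposition in $P$ contains an exceptional triangle, then $Z(f)\le L(q-1)$.*

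### Sharpness and limitations

Let $f=x^py+xy^p+1$. Its Newton triangle has $L=p-1$ [SS2, §4]. Over $\mathbb F_{p^2}$ it equals $\operatorname{Tr}(xy^p)+1$ as a function, so $Z(f)=p(q-1)=(L+1)(q-1)$. Hence both thresholds in Theorem 4 are optimal up to the constant.

For $p=2$ and $q=4^j$ with $j$ odd, the same $f$ defines a maximal elliptic curve, and $Z(f)=q-2+2\sqrt q$. Hence the exponent $3/2$ in Theorem 1 cannot be increased.

For $n\ge3$, one cannot replace $d$ by $L$ in the error term. For odd $q$, the polynomial $1-x+z(1-xy^{(q-1)/2})$ has $L=1$ and $\frac32q^2+O(q)$ zeros (compare [MSS, Example 1.2]).

We do not compute the implied constants. For a fixed polytope of dimension at most three and very large $q$, the explicit bounds of [SS1, MSS] remain more precise than Theorem 1.

### Method

Suppose an irreducible hypersurface of large degree has $\rho q^{n-1}$ points, with $\rho$ comparable to its degree. In §4 we find a hypersurface of bounded degree through its generic point $\xi$ and the Frobenius image $\xi^q$. This follows the ideas of Stepanov, Stöhr–Voloch [SV] and Garcia–Voloch [GV]. If $Q$ is the Newton polytope of this auxiliary hypersurface, we show in §5 that $P_f$ contains a translate of nearly $\rho Q$. It therefore contains a lattice segment of length nearly $\rho$.

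## 2. Four lemmas

**Lemma 5.** *Let $f,g$ be coprime polynomials in $n\ge2$ variables, and put $D=\deg f\deg g$.*

*(a) Over $\mathbb F_q$, they have at most $Dq^{n-2}$ common zeros in $\mathbb F_q^n$.*

*(b) Over $\mathbb F_q$, let $U\subseteq\mathbb F_q^n$ be a set of zeros of $f$ at which $\partial_nf\neq0$. If the restriction of $g$ to $\{f=0\}$ vanishes to order at least $J$ at each point of $U$, then $J|U|\le Dq^{n-2}$.*

*(c) Over any field, if $g\in(f)+(x_1,\dots,x_n)^J$, then $J\cdot\operatorname{mult}_0f\le D$.*

*Proof.* Part (a) is [CM, Lemma 2.2].

For (b), assume $U\ne\emptyset$ and write $x'=(x_1,\dots,x_{n-1})$. The resultant $R(x')=\operatorname{Res}_{x_n}(f,g)$ is nonzero of degree at most $D$. If $j$ points of $U$ lie over $a'$, Hensel's lemma gives $j$ distinct roots $\phi_i\in\mathbb F_q[[x'-a']]$ of $f$. By multiplicativity of resultants, $\prod_i g(x',\phi_i)$ divides $R$ in this ring. So $\operatorname{mult}_{a'}R\ge jJ$. The sum of the multiplicities of $R$ on $\mathbb F_q^{n-1}$ is at most $q^{n-2}\deg R$ [DKSS].

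For (c), restrict to a general plane through the origin, over the algebraic closure. The polynomials remain coprime. Their intersection multiplicity at the origin is at least $J\operatorname{mult}_0f$, and Bézout's theorem applies. ∎

**Lemma 6.** *Let $\Phi\in K[t,a_1,\dots,a_r]$ be irreducible over a field $K$. Let $(t_0,a_0)$ be a $K$-rational zero at which $\partial_t\Phi\ne0$. For indeterminates $b=(b_1,\dots,b_r)$, the polynomial $\Phi(t_0+T,a_0+bS)\in K(b)[T,S]$ is absolutely irreducible and has $T$-degree $\deg_t\Phi$.*

*Proof.* The substitution is an isomorphism $K[t,a,S^{\pm1}]\to K[T,b,S^{\pm1}]$. The image of $\Phi$ is not divisible by $S$. It is therefore irreducible in $K[T,S,b]$, and over $K(b)$ by Gauss's lemma. An irreducible polynomial with a nonsingular rational zero is absolutely irreducible. ∎

**Lemma 7.** *Let $z$ be a tuple of variables. The equation*
$$T+\sum_{(\beta,i)\ne(0,0),(0,1)}c_{\beta i}z^\beta T^i=0$$
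*has a unique solution $T=\sum_{\alpha\ne0}\psi_\alpha z^\alpha$. Each $\psi_\alpha$ is an integer polynomial of degree at most $2|\alpha|-1$ in the $c_{\beta i}$.*

*Proof.* Solve recursively. A term $c_{\beta i}\psi_{\alpha_1}\cdots\psi_{\alpha_i}$ contributing to $\psi_\alpha$ has degree at most $1+2(|\alpha|-|\beta|)-i$, and $2|\beta|+i\ge2$. ∎

Let $F$ be a function field in one variable over $\overline{\mathbb F}_q$. The height of a nonzero polynomial over $F$ with coefficients $c_j$ is $\operatorname{ht}=-\sum_v\min_jv(c_j)$, summed over the places of $F$. For $\alpha\in F$, put $\operatorname{ht}\alpha=\operatorname{ht}(T-\alpha)$, the degree of its pole divisor. Height is nonnegative, and additive on products of polynomials by Gauss's lemma. Thus a root of a nonzero $R\in F[T]$ has height at most $\operatorname{ht}R$.

The next lemma is a function field analogue of the Skolem–Abouzaïd theorem [Ab]. A different use of gcd estimates to count points appears in [CZ].

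**Lemma 8.** *Let $\Gamma\in F[T,S]$ be irreducible, with degree at most $s$, $T$-degree $e$, and height at most $h$, where $h\ge1$. Assume $\Gamma(0,0)=0$ and $\partial_T\Gamma(0,0)\ne0$. Suppose $\Gamma(\alpha,\beta)=0$ with $\alpha,\beta\in F$ and $\beta$ nonconstant. Then the number $N$ of places where both $\alpha$ and $\beta$ vanish satisfies*
$$N\le\frac{\operatorname{ht}\beta}{e}+O_s\big(h+\sqrt{h\operatorname{ht}\beta}\big).$$

*Proof.* Since $N\le\operatorname{ht}\beta$, we may assume $\operatorname{ht}\beta>2e^3h$. Let $k\ge1$ be the largest integer with $2e^3k^2h<\operatorname{ht}\beta$, and put $m=ek$.

Scale $\Gamma$ so that the coefficient of $T$ is $1$. Its coefficients then lie in a Riemann–Roch space $\mathcal L(D)$ with $D\ge0$ and $\deg D\le h$. Let $T=\psi(S)$ be the solution of $\Gamma=0$ from Lemma 7. The coefficient of $S^l$ in $\psi^iS^j$ lies in $\mathcal L(2lD)$.

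Choose $H\ne0$ with
$$\deg_TH<e,\qquad \deg_SH\le k,\qquad H(\psi(S),S)\equiv0\pmod{S^m}.$$
This is a system of $m$ linear equations in $m+e$ unknowns. Since $\sum_{l<m}2l\le m^2$, Cramer's rule gives a solution with coefficients in $\mathcal L(m^2D)$.

As $\Gamma$ is irreducible, $\operatorname{Res}_T(\Gamma,H)\in F[S]$ is nonzero. Its height is at most $2em^2h<\operatorname{ht}\beta$, so $\beta$ is not a root. Hence $H(\alpha,\beta)\ne0$.

At a common zero of $\alpha,\beta$ outside the support of $D$, Hensel's lemma gives $\alpha=\psi(\beta)$ in the completion. There $H(\alpha,\beta)$ vanishes to order at least $m$. Comparing zeros and poles,
$$m(N-h)\le m^2h+e\operatorname{ht}\alpha+k\operatorname{ht}\beta .$$
Since $\alpha$ is a root of the nonzero polynomial $\Gamma(T,\beta)$, we have $\operatorname{ht}\alpha\le h+s\operatorname{ht}\beta$. Thus $N\le\operatorname{ht}\beta/e+O_s(kh+\operatorname{ht}\beta/k)$, which gives the claim. ∎

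## 3. Normal form and thin polytopes

We regard $u\in\mathbb Z^n$ also as a linear function on $\mathbb R^n$. For a convex body $K$, the width $w(u)=\max_Ku-\min_Ku$ is a norm. Let $w_1\le\dots\le w_n$ be its successive minima on $\mathbb Z^n$. We use three classical facts.

* **(G1)** $\mathbb Z^n$ has a basis $u_1,\dots,u_n$ with $w(u_1)=w_1$ and all $w(u_i)=O(w_n)$ [Ca, Ch. V].
* **(G2)** $K$ contains a translate of $\sigma[0,v]$ with $0\ne v\in\mathbb Z^n$ and $\sigma\gg w_n$. This is Mahler's transference theorem for $K-K$ [Ca, Ch. VIII].
* **(G3)** There is a constant $\varphi_n$ such that, if $w_1\ge\varphi_n$, every translate of $K$ meets $\mathbb Z^n$. This is the flatness theorem [KL].

**Lemma 9.** *If $P$ is a full-dimensional lattice polytope with $w_1\ge2\varphi_n$ or $n\le2$, then $w_n=O(\ell(P))$.*

*Proof.* Let $y+\sigma[0,v]\subseteq P$ be as in (G2). In the first case, $\frac12P+\frac12y$ contains a lattice point $m$. Then $m+\frac\sigma2[0,v]\subseteq P$. If $n\le2$, some longest chord of $P$ parallel to $v$ ends at a vertex. In both cases $\ell(P)\ge\max(1,\lfloor\sigma/2\rfloor)$. ∎

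Write $D_u=\sum_iu_ix_i\partial_i$.

**Lemma 10.** *Let $f$ be irreducible of degree $d$ and not a monomial. There is an irreducible polynomial $g$ in $n'\le n$ variables with*
$$\zeta(g)=\zeta(f),\qquad \deg g=O(d),\qquad 1\le\ell(P_g)\le\ell(P_f),$$
*and with the following properties.*

* **(N1)** *$g\nmid D_ug$ for every $u\in\mathbb Z^{n'}\setminus p\mathbb Z^{n'}$.*
* **(N2)** *Either $\deg_{x_1}g=O(1)$ or $\deg g=O(\ell(P_g))$. The latter holds if $n'\le2$.*

*Proof.* Divide $f$ by one of its monomials, and let $\Lambda$ be the lattice generated by the resulting exponents. Let $M$ consist of those $m\in\mathbb Z^n$ with $km\in\Lambda$ for some $k$ prime to $p$.

The torsion of $\mathbb Z^n/M$ is a $p$-group, so the restriction $\operatorname{Hom}(\mathbb Z^n,\mathbb F_q^*)\to\operatorname{Hom}(M,\mathbb F_q^*)$ is surjective. Viewing $f$ in $\mathbb F_q[M]$ therefore preserves $\zeta$. It also preserves irreducibility and does not increase the lattice diameter. The original coordinate functions show that all successive minima of the width on the dual of $M$ are at most $d$.

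Choose coordinates on $M$ by (G1). Multiply by a monomial to obtain a polynomial $g$ divisible by no variable. The degree bound follows, and (N2) follows from Lemma 9.

If $g\mid D_ug$, then $D_ug$ is a scalar multiple of $g$. So $u$ is constant modulo $p$ on the exponents of $g$. Since $[M:\Lambda]$ is prime to $p$, this forces $u\equiv0\pmod p$. ∎

The next lemma adapts the slicing arguments of [Ka, CM].

**Lemma 11.** *Let $n\ge2$. Let $f$ be irreducible of degree $d$, with $\partial_1f\ne0$ and $\deg_{x_1}f=w$. Then*
$$Z(f)\le q^{n-1}+O_w(dq^{n-3/2}+d^2q^{n-2}).$$

*Proof.* Let $U$ be the set of zeros in $\mathbb F_q^n$ at which $\partial_1f\neq0$. Then $|U|\le wq^{n-1}$. By Lemma 5(a), there are at most $d^2q^{n-2}$ other zeros.

Fix $(t_0,a_0)\in U$. Let $\psi(z)$ be the series without constant term that solves $f(t_0+\psi,a_0+z)=0$. Form the matrix whose columns list the coefficients, modulo $S^{2wd+1}$, of
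$$\psi(bS)^iS^j\qquad(0\le i<w,\ 0\le j\le d).$$
It has full column rank over $\mathbb F_q(b)$. Indeed, a relation $H(T,S)$ would be coprime to $f(t_0+T,a_0+bS)$ by Lemma 6. Their resultant in $T$ would be nonzero, of degree at most $2wd$, and divisible by $S^{2wd+1}$.

Choose a nonzero maximal minor. It is a polynomial in $b$ of degree $O_w(d^2)$. Call a nonzero $b\in\mathbb F_q^{n-1}$ *good* for $(t_0,a_0)$ if this minor does not vanish at $b$. In that case $f(t_0+T,a_0+bS)$ has an absolutely irreducible factor of $T$-degree $w$ through the origin. By averaging, some $b$ is good for all but $O_w(d^2q^{n-2})$ points of $U$.

Partition $\mathbb F_q^n$ into $q^{n-2}$ planes parallel to $(1,0)$ and $(0,b)$. A nonzero restriction of $f$ to such a plane has at most one irreducible factor of $T$-degree $w$. So the good points in each plane lie on a single absolutely irreducible curve, defined over $\mathbb F_q$. Its closure in $\mathbb P^1\times\mathbb P^1$ has arithmetic genus at most $wd$. By Weil's bound for singular curves [AP], it has at most $q+1+2wd\sqrt q$ rational points. ∎

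## 4. The auxiliary hypersurface

In §§4–5, fix $n\ge2$ and $0<\delta\le1$. Implied constants may depend on $n$ and $\delta$. The constant $C_0$ is sufficiently large in terms of $n$ and $\delta$.

For an irreducible $f$, let $K$ be the fraction field of $\mathbb F_q[x]/(f)$, and let $\xi\in K^n$ be the image of $x$. Write $\xi^q=(\xi_1^q,\dots,\xi_n^q)$.

**Proposition 12.** *Let $f$ be irreducible of degree $d$, with $C_0\le d\le q/C_0$ and $Z(f)\ge\delta dq^{n-1}$. Then $q=O(d^2)$ and $p=O(d)$. Moreover, there is a polynomial $G(x;y)=\sum_mg_m(x)y^m$ over $\mathbb F_q$ such that:*

1. *$\deg_yG=O(1)$, $\deg_xG=O(d)$, and $f$ divides no nonzero $g_m$;*
2. *$G_0(y):=G(\xi;y)$ is irreducible in $K[y]$;*
3. *$G_0(\xi)=G_0(\xi^q)=0$;*
4. *$\nabla G_0(\xi)$ is a nonzero multiple of $\nabla f(\xi)$.*

*Proof.* Renumber the variables so that $\theta=\partial_nf(\xi)\ne0$. Let $X=\{f=0\}$, and let $U$ be the set of rational points of $X$ at which $\partial_nf\ne0$. Lemma 5(a) gives $|U|\ge\frac\delta2dq^{n-1}$. Put
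$$A_j=\{g(\xi)/\theta^j:\ g\in\mathbb F_q[x],\ \deg g\le2jd\}.$$
These are increasing vector spaces with $A_iA_j\subseteq A_{i+j}$. Their elements can be evaluated on $U$. By Lemma 5(a),
$$\text{if }j<\delta q/(4d),\text{ an element of }A_j\text{ that vanishes on }U\text{ is zero.}\tag{2}$$

Let $z=(z_1,\dots,z_{n-1})$. Let $\xi(z)\in K[[z]]^n$ be the unique zero of $f$ with $\xi(0)=\xi$ and $\xi_i(z)=\xi_i+z_i$ for $i<n$. Lemma 7 applies with all $c_{\beta i}\in A_1$. It shows that, for $g\in\mathbb F_q[x]$,
$$\deg g\le jd\quad\Longrightarrow\quad [z^\alpha]\,g(\xi(z))\in A_{j+2|\alpha|}.\tag{3}$$
Evaluating the coefficients of $\xi(z)$ at $a\in U$ gives a local parametrization of $X$ at $a$.

For $H\in K[y]$, let $\operatorname{ord}H$ be the order of the series $H(\xi(z))$. It is additive on products. Also,
$$H_1,H_2\text{ coprime}\quad\Longrightarrow\quad\min_i\operatorname{ord}H_i\le\deg H_1\deg H_2.\tag{4}$$
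Indeed, the ideal $(H_1,H_2)$ contains a nonzero polynomial in $y_1,\dots,y_{n-1}$ of at most this degree: the resultant, or one of the $H_i$. The order of such a polynomial is at most its degree.

**Step 1: construction of $G$.** Put $M=\lceil5/\delta\rceil$. Let $s\ge1$ be least such that some nonzero polynomial of degree at most $s$ has order at least $Ms$. This imposes $\binom{Ms+n-2}{n-1}$ linear conditions on $\binom{s+n}n$ coefficients. So $s$ exists and $s=O(1)$.

Every such polynomial is irreducible. Otherwise each of its nonconstant proper factors, of degree $s'$ say, would have order less than $Ms'$, contradicting additivity.

By (3) and Cramer's rule, there is a solution with coefficients in $A_{O(1)}$. Clear the power of $\theta$ and lift the coefficients to $\mathbb F_q[x]$, lifting zero to zero. This gives $G$ satisfying properties 1 and 2, with $\operatorname{ord}G_0\ge Ms$. In particular $G_0(\xi)=0$.

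**Step 2: $G_0(\xi^q)=0$.** Fix $a\in U$ and work in the completed local ring of $X$ at $a$. The elements $z_i=\xi_i^q-\xi_i$, for $i<n$, lie in its maximal ideal. With this substitution, $\xi(z)=\xi^q$ by uniqueness in Hensel's lemma. Hence $G(x;x^q)$ vanishes on $X$ to order at least $Ms$ at $a$.

This polynomial has degree at most $2sq$. If $f$ did not divide it, Lemma 5(b) would give
$$Ms\cdot\tfrac\delta2dq^{n-1}\le2sd\,q^{n-1},$$
contrary to the choice of $M$. This proves property 3.

**Step 3: $G_0$ is constant to high order, up to scaling.** Put $J=\lfloor\delta q/(20d)\rfloor$. For large $C_0$ we have $J>s^2$ and $2J<q$. Expand
$$G(\xi(z);y)=\sum_\alpha G_\alpha(y)z^\alpha .$$
Since $f\mid G(x;x^q)$, we have $G(\xi(z);\xi(z)^q)=0$. But $\xi(z)^q\equiv\xi^q$ modulo $(z)^q$. So $G_\alpha(\xi^q)=0$ for $|\alpha|<q$.

The tuples $\xi$ and $\xi^q$ agree on $U$, so $G_\alpha(\xi)$ vanishes on $U$ for these $\alpha$. By (2) and (3), $G_\alpha(\xi)=0$ for $|\alpha|<2J$. That is,
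$$G(\xi(z);\xi)\in(z)^{2J}.$$

Let $z'$ be new variables. Apply the homomorphism $K\to K[[z']]$, $\xi\mapsto\xi(z')$, to the coefficients. It sends $\xi(z)$ to $\xi(z+z')$, by uniqueness. Replacing $z$ by $z-z'$ gives
$$G(\xi(z);\xi(z'))\in(z,z')^{2J}.$$
Thus $\operatorname{ord}G_\alpha>J$ for $|\alpha|<J$. By (4), each such $G_\alpha$ is divisible by the irreducible polynomial $G_0$. As $\deg G_\alpha\le\deg G_0$, it is a scalar multiple. Therefore, for some unit $c(z)\in K[[z]]$,
$$G(\xi(z);y)\equiv c(z)G_0(y)\pmod{(z)^J}.\tag{5}$$

In particular, every ratio $r=g_m/g_{m'}$ of nonzero coefficients satisfies $r(\xi(z))\equiv r(\xi)$ modulo $(z)^J$. So the derivatives of $r(\xi)$ with respect to the separating transcendence basis $\xi_1,\dots,\xi_{n-1}$ vanish. Hence $r(\xi)\in K^p$. It follows that
$$r(\xi(z))\equiv r(\xi)\pmod{(z)^{\max(J,p)}}.\tag{6}$$

**Step 4: the gradient.** The ratios of the coefficients of $G_0$ are $p$-th powers, and $G_0$ is irreducible. So $G_0\notin K[y_1^p,\dots,y_n^p]$. Choose $H=\partial G/\partial y_i$ with $H(\xi;y)\neq0$. Then $H(\xi;y)$ is coprime to $G_0$. Differentiate (5) in $y_i$ and substitute $y=\xi(z)$:
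$$H(\xi(z);\xi(z))\equiv c(z)H(\xi;\xi(z))\pmod{(z)^J}.$$
If $H(\xi;\xi)=0$, the left side is zero. Then $H(\xi;y)$ and $G_0$ both have order at least $J$, contradicting (4). Hence $\nabla G_0(\xi)\ne0$.

Since $\operatorname{ord}G_0\ge2$, both $\nabla G_0(\xi)$ and $\nabla f(\xi)$ annihilate the $n-1$ independent vectors $\partial\xi(z)/\partial z_j|_{z=0}$. This proves property 4.

**Step 5: bounds on $q$ and $p$.** Some ratio $r=g_m/g_{m'}$ has $r(\xi)\notin\mathbb F_q$. Otherwise a nonzero polynomial over $\mathbb F_q$ of degree at most $s<d$ would vanish at $\xi$.

By Lemma 5(a), at least $\frac\delta4dq^{n-1}$ points $a\in U$ have $g_{m'}(a)\ne0$. By (6), the polynomial $g_m-r(a)g_{m'}$ vanishes on $X$ to order at least $\max(J,p)$ at such a point. It is coprime to $f$. Apply Lemma 5(b) for each of the $q$ possible values of $r(a)$, and add:
$$\max(J,p)\cdot\tfrac\delta4dq^{n-1}=O(d^2q^{n-1}).$$
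Thus $p=O(d)$ and $J=O(d)$. The latter gives $q=O(d^2)$. ∎

## 5. Finding a long lattice segment

Keep the hypotheses of Proposition 12, and assume that $f$ satisfies (N1). Put
$$P=P_f,\qquad Q=P_{G_0},\qquad \rho=Z(f)/q^{n-1},\qquad E=d^{3/2}q^{-1/2}.$$
We have $\rho\le d$ and $d^2/q\le E$. Also $E\gg1$, since $q=O(d^2)$.

There are only $O(1)$ possibilities for $Q$, so constants depending on $Q$ are $O(1)$. The polytope $Q$ is full-dimensional. Indeed, if a primitive $u$ were constant on $Q$, then $D_uG_0(\xi)=0$. Property 4 would give $D_uf(\xi)=0$, contrary to (N1).

**Proposition 13.** *We have $\rho\le\ell(P)+O(E)$.*

We compare $P$ and $Q$ in two lemmas.

**Lemma 14.** *Let $u_1,\dots,u_k\in\mathbb Z^n$, with $k\le n+1$, have entries $O(1)$ and sum zero. Suppose they do not all lie in $p\mathbb Z^n$. For a polytope $R$, put $\omega(R)=-\sum_j\min_Ru_j$. Then $\omega(Q)\ge1$ and*
$$\rho\le\frac{\omega(P)}{\omega(Q)}+O(E).$$

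*Proof.* **Pulling back along a curve.** Choose distinct $c_1,\dots,c_k\in\mathbb F_q$. Define a rational curve $\chi$ in the torus by $\chi_i(t)=\prod_j(t-c_j)^{u_{ji}}$. For a polynomial $\phi=\sum\phi_mx^m$ with Newton polytope $R$, and new variables $a=(a_1,\dots,a_n)$, put
$$\tilde\phi(t,a)=\phi(a\chi(t))\prod_j(t-c_j)^{-\min_Ru_j}=\sum_m\phi_ma^m\prod_j(t-c_j)^{u_j(m)-\min_Ru_j}.$$
This is a polynomial of $t$-degree $\omega(R)$, divisible by no $t-c_j$. After inverting the $t-c_j$, the substitution $a\mapsto a\chi(t)$ is an automorphism. So $\tilde\phi$ is irreducible whenever $\phi$ is.

Thus $\tilde X=\{\tilde f=0\}\subset\mathbb A^{n+1}$ is irreducible of degree $O(d)$, and
$$|\tilde X(\mathbb F_q)|\ge(q-k)Z(f).\tag{7}$$
For $\tau$ transcendental over $K$, the point $\eta=(\tau,\xi/\chi(\tau))$ is a generic point of $\tilde X$. The derivative $\partial_t\tilde f(\eta)$ is a nonzero multiple of
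$$\sum_j\frac{D_{u_j}f(\xi)}{\tau-c_j},$$
which is nonzero by (N1). Properties 3 and 4 likewise give $\tilde G_0(\eta)=0$ and $\partial_t\tilde G_0(\eta)\ne0$. In particular $e:=\omega(Q)\ge1$.

**Choosing planes.** With $b=(b_1,\dots,b_n)$, consider
$$\Gamma(T,S)=\sum_mg_m(a\chi(t))\,(a+bS)^m\prod_j(t+T-c_j)^{u_j(m)-\min_Qu_j}.$$
After multiplication by a suitable power of $\prod(t-c_j)$, its coefficients are polynomials of degree $O(d)$ in $(t,a)$ and $O(1)$ in $b$. At $(t,a)=\eta$, it equals $\tilde G_0(\eta+(T,bS))$. By Lemma 6 over $K(\tau)$, this is absolutely irreducible of $T$-degree $e$.

We now use Noether's theorem [Sc, Ch. V, §2]. For each $s$, there are finitely many integer forms in the coefficients of a bivariate polynomial of degree at most $s$ with this property: over any field, they all vanish exactly when the polynomial has degree less than $s$ or is not absolutely irreducible.

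Take such a form that is nonzero for $\Gamma$ at $\eta$. Multiply it by the coefficient of $T$, by a coefficient of some $T^eS^i$ that is nonzero at $\eta$, by $\partial_t\tilde f$, and by $\prod(t-c_j)$. The result is a polynomial $W(t,a,b)$ over $\mathbb F_q$, of degree $O(d)$ in $(t,a)$ and $O(1)$ in $b$, with $W(\eta,b)\ne0$. Since $q$ is large, we can fix a nonzero $b\in\mathbb F_q^n$ with $W(\eta,b)\neq0$.

Call a point of $\tilde X$, over any extension field, *good* if $W\neq0$ there. At a good point, $\Gamma$ is irreducible of $T$-degree $e$, and $\partial_T\Gamma(0,0)\ne0$. By Lemma 5(a), only $O(d^2q^{n-1})$ rational points of $\tilde X$ are not good.

**Counting in each plane.** Partition $\mathbb F_q^{n+1}$ into $q^{n-1}$ planes $\{(t,a_0+b\sigma)\}$ with coordinates $t,\sigma$. Consider a plane that contains a good point. The restriction of $\tilde f$ to it is nonzero. Let $Y$ be a geometric component of its zero curve that contains a good point.

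The generic point of $Y$ is good. Since $\partial_t\tilde f\ne0$ there, $\sigma$ is nonconstant on $Y$. In $F=\overline{\mathbb F}_q(Y)$, the height of $\sigma$ is the $t$-degree $w_Y$ of the equation of $Y$.

Put $a=a_0+b\sigma$ and $x=a\chi(t)$ in $F^n$. Then $f(x)=0$, so $G(x;x)=G(x;x^q)=0$. Also $x^q=a^q\chi(t^q)$ and $a^q=a+b(\sigma^q-\sigma)$. Therefore
$$\Gamma(0,0)=0,\qquad \Gamma(t^q-t,\ \sigma^q-\sigma)=0 .$$
Here $\operatorname{ht}\Gamma=O(d\deg Y)$ and $\operatorname{ht}(\sigma^q-\sigma)=qw_Y\le q\deg Y$. Above each point of $Y$ with coordinates in $\mathbb F_q$ lies a place where both $t^q-t$ and $\sigma^q-\sigma$ vanish. By Lemma 8, the number of these points is at most
$$qw_Y/e+O\big(\sqrt{dq}\,\deg Y\big).$$

In each plane, $\sum w_Y\le\omega(P)$ and $\sum\deg Y=O(d)$. Summing over the planes and adding the points that are not good gives
$$|\tilde X(\mathbb F_q)|\le q^n\big(\omega(P)/e+O(E)\big).$$
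The lemma follows from (7) and $\rho\le d$. ∎

**Lemma 15.** *Let $m_0$ be a vertex of $Q$, and let $u_1,\dots,u_k$ be the primitive inner normals of the facets through $m_0$. There is a point $y\in P$ with $u_j(y)\le\min_Pu_j+O(d^2/q)$ for all $j$.*

*Proof.* Substitute $x_i=a_i\prod_jt_j^{u_{ji}}$, where the $a_i$ and $t_j$ are indeterminates. Work over the field $\mathbb F_q(a)$. Put
$$\phi=f(x)\prod_jt_j^{-\min_Pu_j},\qquad \psi_m=g_m(x)\,(t_1\cdots t_k)^D,$$
where $D=O(d)$ makes every $\psi_m$ a polynomial in $t$. These polynomials have degree $O(d)$, and no $t_j$ divides $\phi$. The substitution is an isomorphism between the Laurent rings in $(x,t)$ and $(a,t)$. So $\phi$ and $\psi_{m_0}$ are coprime by property 1.

Since $f\mid G(x;x^q)$, the polynomial $\phi$ divides
$$\psi_{m_0}+\sum_{m\ne m_0}\psi_m\,x^{q(m-m_0)}.$$
For $m\in Q\setminus\{m_0\}$, the numbers $u_j(m-m_0)$ are nonnegative and not all zero. Hence $\psi_{m_0}\in(\phi)+(t_1,\dots,t_k)^q$. Lemma 5(c) gives $\operatorname{mult}_0\phi=O(d^2/q)$. Finally, the monomials $a^m$ are linearly independent, so
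$$\operatorname{mult}_0\phi=\min_{y\in P}\sum_j\big(u_j(y)-\min_Pu_j\big).\qquad ∎$$

*Proof of Proposition 13.* Let $\mathcal U$ be the set of primitive inner facet normals of $Q$. Put
$$P^+=\{y:\ u(y)\ge\min_Pu\text{ for all }u\in\mathcal U\}.$$
For $r\ge0$, Farkas's lemma says that $P^+$ contains a translate of $rQ$ if and only if
$$\sum_u\nu_u\big(\min_Pu-r\min_Qu\big)\le0$$
for all $\nu$ in the cone $\{\nu\ge0:\sum\nu_uu=0\}$.

It suffices to check the extreme rays, each of which has at most $n+1$ nonzero entries. Scale each ray so that the vectors $\nu_uu$ are integral and their entries have no common factor. Lemma 14 then applies. So $P^+$ contains a translate of $rQ$ for some $r\ge\rho-O(E)$.

Next, every unit vector $v$ lies in the inner normal cone of a vertex of $Q$. Write $v=\sum\nu_ju_j$ with $0\le\nu_j=O(1)$, using the facet normals at that vertex. The point $y$ from Lemma 15 gives
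$$\min_Pv\le v(y)\le\sum_j\nu_j\min_Pu_j+O(E)\le\min_{P^+}v+O(E).$$
So $P^+$ lies within distance $O(E)$ of $P$. As $Q$ is full-dimensional, a translate of $rQ$ lies in $P+r'Q$ for some $r'=O(E)$.

If $r\le r'+n$, then $\rho=O(E)$ and we are done. Otherwise, cancelling $r'Q$ by means of support functions shows that $P$ contains a translate of $(r-r')Q$.

Every translate of $nQ$ meets $\mathbb Z^n$, because $nQ$ contains a full-dimensional lattice parallelepiped. Hence $P$ contains a *lattice* translate of $\lfloor r-r'-n\rfloor Q$. This gives $\ell(P)\ge\rho-O(E)$. ∎

## 6. Proofs of Theorems 1, 2 and 4

**Proof of Theorem 2.** Monomials have no zeros in the torus. By Lemma 10, we may assume (N1) and (N2). If only one variable remains, then $\zeta(f)\le1/(q-1)$. If $\deg_{x_1}f=O(1)$, Lemma 11 gives the improved estimate.

Otherwise $\ell(P_f)\ge\delta d$ for some $\delta=\delta(n)\in(0,1]$. If $Z(f)<\delta dq^{n-1}$, then $\zeta(f)\le\ell(P_f)/q+O(d/q^2)$. If $d<C_0$, use Lemma 11. If $d>q/C_0$, use $\zeta(f)\le1$. All the cases so far give the improved estimate, which implies the general one because $\zeta(f)\le1$.

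In the remaining case, Proposition 13 gives
$$Z(f)\le\ell(P_f)q^{n-1}+O(d^{3/2}q^{n-3/2}),$$
which is the general estimate. By Proposition 12, this case requires both $p=O(d)$ and $q=O(d^2)$. So it does not occur if $p\ge C_nd$ or $q\ge C_nd^2$. Finally, if $q=p<C_nd$, the improved estimate is trivial. ∎

**Proof of Theorem 1.** We may assume $d\le q$, since $L(P)\le d$. Factor $f$ as a monomial times irreducible polynomials $f_i$ of degrees $d_i$. Newton polytopes add under multiplication. So $\sum d_i\le d$ and $\sum\ell(P_{f_i})\le L(P)$. Summing Theorem 2 over the factors gives both upper bounds.

For the lower bound, let $m+\sum_{i=1}^L[0,v_i]\subseteq P$ with $L=L(P)$. Take $f=x^m\prod_i(x^{v_i}-c_i)$, with the $c_i\in\mathbb F_q^*$ independent and uniform. Averaging gives
$$\zeta_q(P)\ge1-\Big(1-\frac1{q-1}\Big)^{L}\ge\frac Lq-O\Big(\frac{d^2}{q^2}\Big).\tag{8}$$
This proves both lower bounds. ∎

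**Proof of Theorem 4.** Let $f_i$ be the non-monomial irreducible factors of $f$, with multiplicity, and put $L_i=L(P_{f_i})$.

We claim that $Z(f_i)\le L_i(q-1)$ when $L_i\ge2$. Suppose not. The polynomial $g$ from Lemma 10 then has two variables and degree $d'=O(L_i)$. It has at least $\delta d'q$ zeros, for an absolute $\delta>0$. For large $C$ we have $d'\le q/C_0$. If $d'\ge C_0$, Proposition 12 gives $p=O(L)$ and $q=O(L^2)$, contrary to the hypothesis. If $d'<C_0$, Lemma 11 gives $Z(f_i)\le q+O(\sqrt q)\le2(q-1)$. This proves the claim.

We use the following facts from [SS1, §§1–2]. If $L_i=1$, then $Z(f_i)\le q-1$ unless $P_{f_i}$ is an exceptional triangle, in which case $Z(f_i)\le q-2+2\sqrt q$. A sum of two exceptional triangles has Minkowski length at least $3$.

If $k$ factors have exceptional Newton triangles, it follows that
$$Z(f)\le(q-1)\sum L_i+k(2\sqrt q-1),\qquad \sum L_i\le L-\lfloor k/2\rfloor .$$
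For large $q$, this gives $Z(f)\le L(q-1)$ unless $k=1$ and $\sum L_i=L$. In that case (1) holds, and some maximal decomposition contains an exceptional triangle. ∎

## 7. Proof of Theorem 3

**Constructing codes.** Let $\lambda(K)=1$. By (G2), $w_n=O(1)$. By (G1), after a unimodular map and a translation, $K\subseteq c\Delta$ with $c=O(1)$.

For small $\sigma>0$ and large $q$, put $P=\operatorname{conv}(\sigma qK\cap\mathbb Z^n)\subseteq[0,q-2]^n$. Then $L(P)\le\sigma q$, and Theorem 1 gives $\zeta_q(P)\le\sigma+O(\sigma^{3/2})$. This is at most $\varepsilon$ for some $\sigma=\varepsilon-O(\varepsilon^{3/2})$ independent of $K$ and $q$. The rate tends to $\sigma^n\operatorname{vol}K$. Taking the supremum over $K$ gives the lower bound on the rate.

**The converse.** Take a sequence $q\to\infty$ and polytopes $P_q$ with $\zeta_q(P_q)\le\varepsilon$ whose rates tend to $R>0$. The first inequality in (8) gives $L_q:=L(P_q)\le\varepsilon'q$, where $\varepsilon'=-\log(1-\varepsilon)$.

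No two lattice points of $P_q$ are congruent modulo $L_q+1$. So each lattice hyperplane contains at most $(L_q+1)^{n-1}$ of them. Since $R>0$, the lattice width $w_1$ of $P_q$ tends to infinity. By Lemma 9 and (G1), after affine unimodular maps the bodies $P_q/q$ are uniformly bounded. A subsequence converges to a convex body $K$ of volume $R$.

If $\lambda(K)>\varepsilon'$, the interior of $K$ contains a zonotope with $\sum\alpha_i>\varepsilon'$. Dilate it by $q$ and round its translation vector and coefficients to integers. For large $q$ the result lies in $P_q$, contradicting $L_q\le\varepsilon'q$. Hence
$$R\le\gamma_n(\varepsilon')^n=\gamma_n\varepsilon^n(1+O(\varepsilon)).$$

**The upper bound on $\gamma_n$.** It suffices to bound $\operatorname{vol}K$ when $\lambda(K)<1$. Write $h_K$ for the support function of $K$. In $C(S^{n-1})$, the support functions of the zonotopes $y+\sum\alpha_i[0,v_i]$ with $\sum\alpha_i=1$ form a convex set. It is disjoint from the open convex set $\{h:h<h_K\}$.

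By Hahn–Banach, there is a nonzero positive measure $\mu$ with $\int h_K\,d\mu\le\int h_Y\,d\mu$ for each of these zonotopes $Y$. Since $y$ is arbitrary, $\int u\,d\mu(u)=0$. Then $\int h_K\,d\mu>0$, and we normalize it to be $1$. Taking $Y=[0,v]$ shows that
$$\|v\|:=\tfrac12\int|\langle u,v\rangle|\,d\mu(u)\ge1\qquad(0\ne v\in\mathbb Z^n).$$

By Minkowski's convex body theorem, the unit ball of this seminorm has volume at most $2^n$. In particular, $\mu$ is not supported in a hyperplane. By Minkowski's existence theorem [Sn, §8.2], $\mu$ is the surface area measure of a convex body $B$. The unit ball above is then the polar projection body $\Pi^*B$.

Zhang's inequality [Zh] and Minkowski's first inequality [Sn, §7.2] state that
$$(\operatorname{vol}B)^{n-1}\operatorname{vol}\Pi^*B\ge n^{-n}\binom{2n}n,\qquad 1=\Big(\int h_K\,d\mu\Big)^n\ge n^n(\operatorname{vol}B)^{n-1}\operatorname{vol}K .$$
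Together they give $\operatorname{vol}K\le2^n/\binom{2n}n$. This equals $2/3$ for $n=2$ and $2/5$ for $n=3$.

**The lower bound on $\gamma_n$.** Let $K$ be a simplex whose $\mathbb Z^n$-translates have disjoint interiors. Equivalently, the interior of $K-K$ contains no nonzero lattice point.

Let $\beta_0,\dots,\beta_n$ be the linear parts of the barycentric coordinates of $K$. The least $r$ for which a translate of $rK$ contains a compact convex set $Y$ is
$$r(Y)=-\sum_j\min_Y\beta_j .$$
This is additive under Minkowski sums, and $r([0,v])\ge1$ for nonzero $v\in\mathbb Z^n$. Hence $\lambda(K)\le1$. So $\gamma_n$ is at least the density of any lattice packing of $n$-simplices.

For a simplex, $\operatorname{vol}(K-K)=\binom{2n}n\operatorname{vol}K$ [Sn, §10.1]. By the Minkowski–Hlawka theorem [Ca, Ch. VI], a symmetric convex body of volume less than $2$ has a volume-preserving linear image containing no nonzero lattice point. Thus $\gamma_n\ge2/\binom{2n}n$.

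For $n=2$, take $K=\frac23T_0$, which has area $2/3$. The interior of $K-K$ is given by $|x+y|,|2x-y|,|x-2y|<2$, and its only lattice point is the origin. For $n=3$, tetrahedra have a lattice packing of density $18/49$ [Ho]. ∎
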